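\documentclass[journal,comsoc]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Multiplexing Gain of Cell-Free Massive MIMO without Phase Synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine whether the access points (APs) of a cell-free massive multiple-input multiple-output (MIMO) network can spatially multiplex users without phase synchronization. The APs share all data and know the channel magnitudes. The phases are uniformly distributed, constant in each coherence block, and known only at the receivers. This case lies between the finite-state compound broadcast channel, where a multiplexing gain survives, and the finite-precision model, where it collapses to one.

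We prove that there is no collapse. A two-layer scheme is constructed, in which the first layer removes all phases exactly and the second layer cancels interference using only the power gains. For two users, the sum multiplexing gain is exactly $4/3$ for any number $M\geq2$ of APs, when the block length is a multiple of three. For $K\leq M$ users and sufficiently long blocks, the scheme achieves more than $\sqrt K/2$, and no linear scheme achieves more than $2\sqrt K$. For arbitrary codes, we prove the upper bound $K^2/(2K-1)$, regardless of the number of APs.
\end{abstract}

\section{Introduction}

In cell-free massive MIMO, many distributed APs cooperate to serve a set of user equipments (UEs) on the same time-frequency resource \cite{Ngo2017}. The usual way to separate the UEs in the downlink (DL) is coherent joint transmission. It needs a common phase reference at the APs, which is costly to maintain \cite{Rogalin2014}, and residual calibration errors remain an active topic \cite{Sun2026}.

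\"Ozdogan, Bj\"ornson, and Zhang \cite{Ozdogan2019} modeled the phase of each line-of-sight (LoS) path as uniformly distributed and constant in a coherence block. They compared coherent DL transmission with a non-coherent mode, in which the APs send independent symbols, and found the latter to be much weaker. In the uplink, they used the two-layer method of \cite{Ashikhmin2012,Nayebi2016}. Maximum-ratio (MR) combining first turns the channels into real positive gains, and large-scale fading decoding (LSFD) then suppresses interference based on these gains. That work evaluates specific schemes and does not consider the limits of what phase-unaware APs can do.

The limits depend on a basic question about broadcast channels: how much channel uncertainty makes the multiplexing gain collapse to one? Lapidoth, Shamai, and Wigger \cite{Lapidoth2005} proved the upper bound $4/3$ for two antennas and two users under imprecise channel knowledge, and conjectured a collapse. Weingarten, Shamai, and Kramer \cite{Weingarten2007} made a similar conjecture for compound channels with many states. Two cases have since been resolved. With finitely many generic states, interference alignment achieves $MK/(M+K-1)$ \cite{Gou2011,MaddahAli2010}. When the coefficients have bounded densities given the transmitter's knowledge, Davoodi and Jafar proved the collapse \cite{Davoodi2016}.

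Phase fading with known magnitudes is a standard model for unsynchronized transmitters \cite{Kramer2005}, but it belongs to neither case. There is a continuum of states, so the alignment schemes do not apply. Each coefficient lies on a circle and has no density, so the collapse theorem does not apply. Blind interference alignment needs different coherence patterns for different UEs \cite{Jafar2012}, and the distributed precoders in \cite{Bazco2020} need accurate complex channel estimates at one or more transmitters. To our knowledge, the best available bounds are the trivial lower bound one and the upper bound $MK/(M+K-1)$ from the compound-channel argument. Even for $M=K=2$, we know of no result that decides whether the gain exceeds one.

We answer this question by carrying the two-layer idea over to the phase-unaware DL. The MR layer is moved to the UEs, since only they know the phases. A UE observes only superpositions of the AP signals, so MR combining creates phase-dependent cross terms. We design the transmitted signals so that these terms cancel for every phase realization. The technical contributions are as follows:
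\begin{itemize}
\item We construct a first layer that converts the channel into one whose coefficients are the power gains $|h_{m,k}|^2$, and obtain a closed-form spectral efficiency (SE). The multiplexing gain exceeds one for every block length of at least three, and it is unbounded as the network and the block length grow.
\item We derive an outer bound for arbitrary codes. It determines the multiplexing gain region for two UEs, where the sum is $4/3$, and it shows that adding APs cannot raise the sum above $K^2/(2K-1)$.
\item We prove that linear schemes achieve at most $2\sqrt K$. Hence, for $M\geq K$ and long blocks, the optimal linear multiplexing gain is of order $\sqrt K$.
\end{itemize}
For $K\geq3$, the converse of order $\sqrt K$ covers linear schemes only. We do not determine the exact gain of arbitrary codes in that case.

\textit{Notation}: Bold letters denote vectors and matrices, and $(\cdot)^*$, $(\cdot)^T$, $(\cdot)^H$ are the conjugate, transpose, and Hermitian transpose. We write $[J]=\{1,\dots,J\}$ and $j=\sqrt{-1}$. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. Logarithms are to base two, and $\log^+x=\max(\log x,0)$.

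\section{System Model}

We consider $M\geq2$ single-antenna APs and $K\geq2$ single-antenna UEs. The channel from AP~$m$ to UE~$k$ is
\begin{equation}
h_{m,k}=a_{m,k}e^{j\theta_{m,k}},\qquad a_{m,k}>0,
\end{equation}
and it is constant in a coherence block of $\tau_c$ samples. With $\mathbf h_k=[h_{1,k},\dots,h_{M,k}]^T$, UE~$k$ receives
\begin{equation}
y_k=\mathbf h_k^T\mathbf x+n_k,\qquad n_k\sim\mathcal N_{\mathbb C}(0,1),
\end{equation}
where $x_m$ is sent by AP~$m$ with average power at most $P$. The noise is independent across samples and UEs.

In each block, the APs observe a state $S$ that determines all the magnitudes. The states and channels are independent and identically distributed (i.i.d.) across blocks, and their distribution does not depend on $P$. We make two assumptions:
\begin{enumerate}
\item For each $k$, given $S$, the phases $\theta_{1,k},\dots,\theta_{M,k}$ are independent and uniform. The phases of different UEs may be dependent.
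\item $\mathbb E\{|\log a_{m,k}|\}<\infty$, and every square submatrix of $\mathbf G=[a_{m,k}^2]$ is invertible almost surely.
\end{enumerate}

The model covers three situations. The first is pure LoS propagation with random phase shifts. Here $S$ is deterministic, the APs know only the large-scale fading, and the second assumption holds for almost all values of it. The second is the Rician model of \cite{Ozdogan2019} when the APs know $|h_{m,k}|$, because that channel is circularly symmetric. The third is $h_{m,k}=\tilde h_{m,k}e^{j\vartheta_m}$, where the APs know all $\tilde h_{m,k}$ perfectly but the oscillator phases $\vartheta_m$ are independent, uniform, and unknown.

The messages $W_1,\dots,W_K$ are independent, uniform, and available at all APs. A code spans $B$ blocks, that is, $N=B\tau_c$ samples. The transmitted signals are functions of the messages and the states. The upper bounds allow the APs to know all $B$ states in advance, while our scheme uses only the current one. UE~$k$ decodes $W_k$ from its received signal, the states, and its own channel.

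Achievable SEs $R_k$ are defined by a vanishing error probability as $B\to\infty$. The multiplexing gain region is the set of limits $d_k=\lim_{P\to\infty}R_k(P)/\log P$. The sum multiplexing gain $D$ is the limit superior of the sum capacity divided by $\log P$.

\section{Two-Layer Downlink Transmission}

We activate APs $1,\dots,J$, where $2\leq J\leq M$, and choose an integer $1\leq q\leq J-1$. The scheme uses
\begin{equation}\label{eq:L}
L=\binom{J}{q+1}+q\binom Jq=\frac{J+q^2}{q+1}\binom Jq
\end{equation}
samples from one coherence block. The power gains of UE~$k$ are collected in $\mathbf g_k=[a_{1,k}^2,\dots,a_{J,k}^2]^T$.

\subsection{First Layer: Removal of the Phases}

The input to the first layer is a vector $\boldsymbol\sigma[\mathcal A]\in\mathbb C^J$ for each subset $\mathcal A\subset[J]$ of size $q$. There are two types of samples.

A sample of the first type is indexed by a subset $\mathcal B\subset[J]$ of size $q+1$. The APs send
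\begin{equation}\label{eq:type1}
x_i[\mathcal B]=\begin{cases}\sigma_i[\mathcal B\setminus\{i\}],&i\in\mathcal B,\\0,&\text{otherwise.}\end{cases}
\end{equation}
A sample of the second type is indexed by a pair $(\mathcal A,m)$ with $|\mathcal A|=q$ and $m\in\mathcal A$. The APs send
\begin{equation}\label{eq:type2}
x_i[\mathcal A,m]=\begin{cases}
\sigma_m^*[(\mathcal A\setminus\{m\})\cup\{i\}],&i\in[J]\setminus\mathcal A,\\
-\sigma_m^*[\mathcal A],&i=m,\\
0,&\text{otherwise.}\end{cases}
\end{equation}
The total number of samples is \eqref{eq:L}. For each $\mathcal A$, UE~$k$ applies the MR-type combiner
\begin{equation}\label{eq:combiner}
z_k[\mathcal A]=\!\sum_{i\in[J]\setminus\mathcal A}\!h_{i,k}^*\,y_k[\mathcal A\cup\{i\}]-\sum_{m\in\mathcal A}h_{m,k}\,y_k^*[\mathcal A,m].
\end{equation}

\begin{lemma}\label{lem:first}
For every channel realization, every UE~$k$, and every $\mathcal A$,
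\begin{equation}\label{eq:effective}
z_k[\mathcal A]=\mathbf g_k^T\boldsymbol\sigma[\mathcal A]+\tilde n_k[\mathcal A],
\end{equation}
where $\tilde n_k[\mathcal A]\sim\mathcal N_{\mathbb C}(0,\mathbf 1^T\mathbf g_k)$ given the channel.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:first}.
\end{IEEEproof}

Thus, $L$ samples provide $\binom Jq$ uses of a $J$-antenna broadcast channel whose coefficients are known to the APs. For example, let $J=2$ and $q=1$, and write $\boldsymbol\sigma[\{1\}]=[u_1,u_2]^T$ and $\boldsymbol\sigma[\{2\}]=[v_1,v_2]^T$. The two APs send the two rows of
\begin{equation}\label{eq:example}
\begin{bmatrix}v_1&-u_1^*&u_2^*\\u_2&v_1^*&-v_2^*\end{bmatrix}.
\end{equation}
From the three samples, each UE obtains both $|h_{1,k}|^2u_1+|h_{2,k}|^2u_2$ and $|h_{1,k}|^2v_1+|h_{2,k}|^2v_2$.

\begin{remark}
The cancellation of cross terms by conjugate repetition is due to Alamouti \cite{Alamouti1998}, and similar subset-based patterns underlie high-rate orthogonal designs \cite{Liang2003}. Alamouti blocks were combined with interference alignment in \cite{Li2011}, and improper signaling was used for alignment in \cite{Cadambe2010}. An orthogonal design gives all antennas the same symbol, with gain $\sum_m|h_{m,k}|^2$. In \eqref{eq:effective}, each power gain multiplies its own free input, which is what makes precoding possible.
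\end{remark}

\subsection{Second Layer: Precoding Based on the Power Gains}

The second layer is the DL counterpart of LSFD. With data symbols $s_k[\mathcal A]$, we set
\begin{equation}\label{eq:precoder}
\boldsymbol\sigma[\mathcal A]=\sum_{k=1}^K\mathbf w_ks_k[\mathcal A],\qquad\sum_{k=1}^K|w_{m,k}|^2\leq P,\ m\in[J],
\end{equation}
where the weights $\mathbf w_k\in\mathbb C^J$ depend only on the magnitudes.

\begin{theorem}\label{th:SE}
For any weights that satisfy \eqref{eq:precoder}, the SEs
\begin{equation}\label{eq:SE}
R_k=\frac1{\tau_c}\left\lfloor\frac{\tau_c}L\right\rfloor\binom Jq\,\mathbb E\{\log(1+\gamma_k)\}
\end{equation}
are simultaneously achievable, where
\begin{equation}\label{eq:SINR}
\gamma_k=\frac{|\mathbf g_k^T\mathbf w_k|^2}{\sum_{l\neq k}|\mathbf g_k^T\mathbf w_l|^2+\mathbf 1^T\mathbf g_k}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:SE}.
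\end{IEEEproof}

The denominator of \eqref{eq:SINR} has no term caused by phase uncertainty. The interference can therefore be removed entirely by zero-forcing, which gives the following result.

\begin{theorem}\label{th:lower}
Let $2\leq J\leq\min(M,K)$ and $1\leq q\leq J-1$. If $L$ divides $\tau_c$, then $J$ UEs can each obtain the multiplexing gain $(q+1)/(J+q^2)$, and the sum is
\begin{equation}\label{eq:DJq}
D_{J,q}=\frac{J(q+1)}{J+q^2}.
\end{equation}
For every $\tau_c$,
\begin{equation}\label{eq:lower}
D\geq1+\frac L{\tau_c}\left\lfloor\frac{\tau_c}L\right\rfloor(D_{J,q}-1).
\end{equation}
In particular, $D>1$ whenever $\tau_c\geq3$. The choice $q=\lfloor\sqrt J\rfloor$ gives $D_{J,q}>\sqrt J/2$ with $\log L=O(\sqrt J\log J)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:SE}.
\end{IEEEproof}

\begin{remark}
The scheme works for every phase realization, so it also applies to the compound channel in which the phases are arbitrary. It does rely on exact knowledge of the magnitudes. This is why it is consistent with \cite{Davoodi2016}, where the magnitudes are also uncertain.
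\end{remark}

\section{Upper Bound for Arbitrary Codes}

The converses in \cite{Weingarten2007,Gou2011} use $M$ virtual copies of one UE to reconstruct the transmitted signal. The resulting bound $MK/(M+K-1)$ tends to $K$ as $M$ grows. Under phase uncertainty, $K$ copies are enough for any $M$. The reason is that the channel of any other UE is a scaled sum of two suitably rotated copies.

\begin{theorem}\label{th:general}
Let $\bar J=\min(M,K)$ and $\alpha_k=\max_{m,l}a_{m,l}/a_{m,k}$. For every $\tau_c$ and $k$, all achievable SEs satisfy
\begin{align}\label{eq:general}
\bar JR_k+\sum_{l\neq k}R_l\leq{}&\bar J\log(1+MP)+\bar J\,\mathbb E\{\log(1+\|\mathbf h_k\|^2)\}\nonumber\\
&+(K-1)\,\mathbb E\{\log(1+\alpha_k^2)\}.
\end{align}
Consequently, $\bar Jd_k+\sum_{l\neq k}d_l\leq\bar J$ and
\begin{equation}\label{eq:generalD}
D\leq\frac{\bar JK}{\bar J+K-1}\leq\frac{K^2}{2K-1}.
\end{equation}
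\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:general}.
\end{IEEEproof}

Coherent zero-forcing achieves $K$ when $M\geq K$. Hence, the lack of synchronization costs a large network at least about half of its multiplexing gain. For two UEs, the bound meets the two-layer scheme.

\begin{theorem}\label{th:two}
Let $K=2$ and $M\geq2$. If $\tau_c$ is a multiple of three, the multiplexing gain region is
\begin{equation}\label{eq:region}
\{(d_1,d_2)\in\mathbb R_+^2:\ 2d_1+d_2\leq2,\ d_1+2d_2\leq2\},
\end{equation}
and $D=4/3$. For every $\tau_c$, we have $1+\lfloor\tau_c/3\rfloor/\tau_c\leq D\leq4/3$.
\end{theorem}
\begin{IEEEproof}
Theorem~\ref{th:general} with $\bar J=2$ gives the upper bounds. The corner points $(1,0)$ and $(0,1)$ are achieved by serving one UE. Theorem~\ref{th:lower} with $J=2$, $q=1$, and $L=3$ gives the corner point $(2/3,2/3)$ and the lower bound for general $\tau_c$. Time sharing gives the rest of \eqref{eq:region}.
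\end{IEEEproof}

\section{Upper Bound for Linear Transmission}

Next, we show that the square-root growth in Theorem~\ref{th:lower} is optimal among linear schemes, in the usual rank-based sense \cite{Lashgari2014}. Fix $B$ blocks and any realization of their states. UE~$k$ has a vector $\mathbf s_k$ of $\nu_k$ real symbols, and $\mathbf s\in\mathbb R^\nu$ stacks all $\nu=\sum_k\nu_k$ symbols. In block $b$, AP~$m$ sends
\begin{equation}\label{eq:linear}
\mathbf V_{m,b}\,\mathbf s,\qquad\mathbf V_{m,b}\in\mathbb C^{\tau_c\times\nu}.
\end{equation}
The matrices may depend on all the states in any way. The scheme is \emph{decodable} if, for each $k$, the noise-free signal of UE~$k$ determines $\mathbf s_k$ for almost all values of its phases. Its multiplexing gain is $\nu/(2N)$.

This class includes improper signaling, space-time coding, and linear alignment across any number of blocks. It also includes the scheme in Theorem~\ref{th:lower}. We let $D_{\mathrm{lin}}$ denote the supremum of the expected gain over all $B$ and all decodable schemes.

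In the received signal and its conjugate, each AP contributes one matrix multiplied by $e^{j\theta}$ and another multiplied by $e^{-j\theta}$. The proof discards one matrix from each such pair, which removes the dependence on the magnitudes. The following lemma shows that a suitable selection retains enough dimensions.

\begin{lemma}\label{lem:select}
Let $\mathbf F_i,\mathbf F_i'\in\mathbb C^{p\times v}$ be finitely many matrices with $p\geq1$, and let $\lambda>0$. Suppose that every subspace $\mathcal U\subset\mathbb C^p$ satisfies
\begin{equation}\label{eq:expand}
\dim\sum_i\left(\mathbf F_i^H\mathcal U+\mathbf F_i'^H\mathcal U\right)\geq\lambda\dim\mathcal U.
\end{equation}
Then, for each $0<\mu<\lambda$, there is a selection $\mathbf E_i\in\{\mathbf F_i,\mathbf F_i'\}$ such that every subspace $\mathcal U$ of dimension $u$ satisfies
\begin{equation}\label{eq:half}
\dim\sum_i\mathbf E_i^H\mathcal U\geq\frac{\mu u-\sqrt{\mu up}}2.
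\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:select}. The first step is a version of operator scaling \cite{Gurvits2004}.
\end{IEEEproof}

\begin{theorem}\label{th:linear}
For all $M$, $\tau_c$, and $B$, and all positive magnitudes, every decodable linear scheme has $\nu/(2N)\leq2\sqrt K$. Hence, if $M\geq K$ and $\tau_c$ is a multiple of \eqref{eq:L} with $J=K$ and $q=\lfloor\sqrt K\rf)$,
\begin{equation}
\tfrac12\sqrt K<D_{\mathrm{lin}}\leq2\sqrt K.
\end{equation}
\end{theorem}
\begin{IEEEproof}
The upper bound is proved in Appendix~\ref{app:linear}. The lower bound is Theorem~\ref{th:lower}.
\end{IEEEproof}

\section{Numerical Results}

In this section, we evaluate the closed-form expressions. Table~\ref{tab:values} considers $M=K=J$. It lists the number of samples that the scheme needs, its multiplexing gain, and the two upper bounds.

\begin{table}[t]
\centering
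\caption{Multiplexing gains for $M=K=J$.}
\label{tab:values}
\begin{tabular}{rrrccc}
\hline
$K$&$q$&$L$&Achieved&Any code&Linear\\
&&&\eqref{eq:DJq}&\eqref{eq:generalD}&$2\sqrt K$\\
\hline
2&1&3&1.33&1.33&2.83\\
3&1&6&1.50&1.80&3.46\\
8&2&112&2.00&4.27&5.66\\
15&3&2\,730&2.50&7.76&7.75\\
19&1&190&1.90&9.76&8.72\\
40&2&11\,440&2.73&20.25&12.65\\
40&5&7\,128\,420&3.69&20.25&12.65\\
\hline
\end{tabular}
\end{table}

With $q=1$, the gain is $2J/(J+1)$ and the scheme needs only $J(J+1)/2$ samples. For the block length $\tau_c=200$ used in \cite{Ozdogan2019}, the choice $J=19$ in \eqref{eq:lower} gives $D\geq1.855$. Gains much larger than two require very long blocks with this construction, so the square-root law is mainly of theoretical interest.

As a finite-power example, let $M=K=2$, $\tau_c=3$, $\mathbf g_1=[1,1/2]^T$, and $\mathbf g_2=[1/2,1]^T$. Zero-forcing gives $\gamma_k=0.3P$ and the sum SE $\frac43\log(1+0.3P)$. At $P=20$, $30$, and $40$\,dB, this is $6.61$, $10.98$, and $15.40$ bit/s/Hz. Non-coherent transmission to a single UE gives $\log(1+1.5P)$, which is $7.24$, $10.55$, and $13.87$ bit/s/Hz. The two-layer scheme is the better of the two above approximately $26$\,dB.

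\section{Conclusion}

This paper showed that phase synchronization is not necessary for spatial multiplexing in the cell-free DL. The multiplexing gain does not collapse under uniform phase shifts with known magnitudes. It is exactly $4/3$ for two UEs when the block length is a multiple of three, and the optimal linear gain is of order $\sqrt K$ for $M\geq K$ and long blocks. The gain comes from two layers: a code that lets MR combining at the UEs remove the phases, and precoding based on the remaining power gains.

Three questions remain open. The first is whether nonlinear codes can exceed the order $\sqrt K$. The second is whether that order is attainable with a block length polynomial in $K$. The third is whether any gain above one is possible when $\tau_c\leq2$.

\appendices

\section{Proof of Lemma~\ref{lem:first}}\label{app:first}

We drop the UE index and first ignore the noise. For $m\in\mathcal A$ and $i\in[J]\setminus\mathcal A$, let $\mathcal A_{m,i}=(\mathcal A\setminus\{m\})\cup\{i\}$. From \eqref{eq:type1} and \eqref{eq:type2},
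\begin{align}
y[\mathcal A\cup\{i\}]&=h_i\sigma_i[\mathcal A]+\sum_{m\in\mathcal A}h_m\sigma_m[\mathcal A_{m,i}],\\
y^*[\mathcal A,m]&=-h_m^*\sigma_m[\mathcal A]+\sum_{i\in[J]\setminus\mathcal A}h_i^*\sigma_m[\mathcal A_{m,i}].
\end{align}
Each of the two sums in \eqref{eq:combiner} therefore contains the cross term
\begin{equation}
\sum_{m\in\mathcal A}\ \sum_{i\in[J]\setminus\mathcal A}h_mh_i^*\sigma_m[\mathcal A_{m,i}],
\end{equation}
and it cancels in their difference. The remaining terms are
\begin{equation}
\sum_{i\in[J]\setminus\mathcal A}|h_i|^2\sigma_i[\mathcal A]+\sum_{m\in\mathcal A}|h_m|^2\sigma_m[\mathcal A]=\mathbf g^T\boldsymbol\sigma[\mathcal A].
\end{equation}
The combiner uses $J$ distinct samples, with weights of magnitudes $|h_1|,\dots,|h_J|$. Its noise is thus circularly symmetric Gaussian with variance $\mathbf 1^T\mathbf g$.

\section{Proof of Theorems~\ref{th:SE} and~\ref{th:lower}}\label{app:SE}

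Use independent random codebooks with i.i.d. $\mathcal N_{\mathbb C}(0,1)$ symbols, and run the scheme $\lfloor\tau_c/L\rfloor$ times per block. Every nonzero sample sent by an AP is an entry of some $\boldsymbol\sigma[\mathcal A]$, up to sign and conjugation. Hence, \eqref{eq:precoder} implies the power constraint.

UE~$k$ treats the other signals as noise. The noise terms $\tilde n_k[\mathcal A]$ may be correlated, but the symbols $s_k[\mathcal A]$ are independent. Conditioned on $(S,\mathbf h_k)$, we therefore have
\begin{equation}
I(\{s_k[\mathcal A]\};\{z_k[\mathcal A]\})\geq\sum_{\mathcal A}I(s_k[\mathcal A];z_k[\mathcal A]).
\end{equation}
By Lemma~\ref{lem:first}, each term on the right equals $\mathbb E\{\log(1+\gamma_k)\}$. Coding across blocks proves Theorem~\ref{th:SE}.

For Theorem~\ref{th:lower}, serve UEs $1,\dots,J$ and let $\mathbf G_J=[\mathbf g_1,\dots,\mathbf g_J]$. Choose
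\begin{equation}
[\mathbf w_1,\dots,\mathbf w_J]=\sqrt P\,\frac{(\mathbf G_J^T)^{-1}}{\|\mathbf G_J^{-1}\|}.
\end{equation}
Each row has norm at most $\sqrt P$, and
\begin{equation}
\gamma_k=\frac P{\|\mathbf G_J^{-1}\|^2\,\mathbf 1^T\mathbf g_k}.
\end{equation}
The denominator is finite almost surely and does not depend on $P$. Fatou's lemma gives $\liminf_{P\to\infty}\mathbb E\{\log(1+\gamma_k)\}/\log P\geq1$. Together with \eqref{eq:L} and \eqref{eq:SE}, this proves \eqref{eq:DJq}. Serving a single UE in the unused samples gives \eqref{eq:lower}.

Finally, if $q=\lfloor\sqrt J\rfloor$, then $q+1>\sqrt J$ and $J+q^2\leq2J$. Thus, $D_{J,q}>\sqrt J/2$ and $L\leq2J^{q+1}$.

\section{Proof of Theorem~\ref{th:general}}\label{app:general}

Fix $k$, and write $\theta_m=\theta_{m,k}$ and $\alpha=\alpha_k\geq1$. In each block, we construct vectors $\mathbf f_1,\dots,\mathbf f_{\bar J}$ and $\tilde{\mathbf h}_l$, $l\neq k$, as functions of $(S,\boldsymbol\theta)$. They have two properties. First, given $S$, each $\mathbf f_i$ is distributed as $\mathbf h_k$, and each $\tilde{\mathbf h}_l$ is distributed as $\mathbf h_l$. Second,
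\begin{equation}\label{eq:span}
\tilde{\mathbf h}_l=\sum_{i=1}^{\bar J}c_{l,i}\mathbf f_i,\qquad\sum_i|c_{l,i}|^2\leq\alpha^2.
\end{equation}

If $K\leq M$, define $\psi_{m,l}\in[0,\pi/2]$ by $\cos\psi_{m,l}=a_{m,l}/(\alpha a_{m,k})$. Let $\mathbf f_k=\mathbf h_k$, and for $l\neq k$ let
\begin{equation}
f_{m,l}=a_{m,k}e^{j(\theta_m+2\psi_{m,l})},\quad\tilde h_{m,l}=a_{m,l}e^{j(\theta_m+\psi_{m,l})}.
\end{equation}
Then $\tilde{\mathbf h}_l=\frac\alpha2(\mathbf f_k+\mathbf f_l)$, so \eqref{eq:span} holds.

If $M<K$, let $f_{m,i}=h_{m,k}e^{j2\pi mi/M}$ for $i\in[M]$, and let $\tilde h_{m,l}=a_{m,l}e^{j\theta_m}$. The discrete Fourier transform gives the expansion in \eqref{eq:span}, with $\sum_i|c_{l,i}|^2=\frac1M\sum_m(a_{m,l}/a_{m,k})^2\leq\alpha^2$.

In both cases, the phases are shifted by functions of $S$. They remain independent and uniform, which is the first property.

Let $Z_i$ and $\tilde Y_l$ be the length-$N$ outputs of virtual receivers with channels $\mathbf f_i$ and $\tilde{\mathbf h}_l$ and independent unit-variance noises. Let $Z$ and $\tilde Y$ collect them, let $Y_k$ be the output of UE~$k$, and let $W$ collect all messages. Every information quantity below is conditioned on the states and on $\boldsymbol\theta$ in all blocks.

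The decoder of UE~$l$ has the same error probability when applied to $(\tilde{\mathbf h}_l,\tilde Y_l)$. Fano's inequality gives
\begin{align}\label{eq:fano}
N\sum_{l\neq k}R_l-o(N)&\leq I(W;\tilde Y|W_k)\nonumber\\
&\leq I(W;Z|W_k)+I(W;\tilde Y|Z,W_k).
\end{align}
By \eqref{eq:span}, each sample of $\tilde Y_l-\sum_ic_{l,i}Z_i$ is pure noise with variance at most $1+\alpha^2$. Hence,
\begin{equation}\label{eq:noise}
I(W;\tilde Y|Z,W_k)\leq N(K-1)\,\mathbb E\{\log(1+\alpha^2)\}.
\end{equation}
The $Z_i$ are independent given $W$, and each is statistically equivalent to $Y_k$. Therefore,
\begin{align}\label{eq:copies}
I(W;Z|W_k)&\leq\bar J\,I(W;Y_k|W_k)\nonumber\\
&=\bar J\left(I(W;Y_k)-I(W_k;Y_k)\right).
\end{align}
Fano's inequality gives $I(W_k;Y_k)\geq NR_k-o(N)$. The Gaussian maximum-entropy bound, $|\mathbf h_k^T\mathbf x|\leq\|\mathbf h_k\|\|\mathbf x\|$, and Jensen's inequality give
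\begin{equation}
I(W;Y_k)\leq N\log(1+MP)+N\,\mathbb E\{\log(1+\|\mathbf h_k\|^2)\}.
\end{equation}
Inserting these bounds into \eqref{eq:fano}--\eqref{eq:copies} and letting $N\to\infty$ proves \eqref{eq:general}. Both expectations in \eqref{eq:general} are finite by the second model assumption. Summing over $k$ and dividing by $\log P$ gives \eqref{eq:generalD}.

\section{Proof of Lemma~\ref{lem:select}}\label{app:select}

\textit{Step 1: Scaling.} Let $\{\mathbf S_t\}$ list all the matrices $\mathbf F_i$ and $\mathbf F_i'$. For positive definite $\mathbf X\in\mathbb C^{p\times p}$, define
\begin{equation}
\mathbf Y=\mathbf I+\sum_t\mathbf S_t^H\mathbf X\mathbf S_t,\quad f(\mathbf X)=\log\det\mathbf Y-\mu\log\det\mathbf X.
\end{equation}
We first show that $f$ attains its minimum. Let $\mathbf X$ have eigenvalues $\xi_1\geq\dots\geq\xi_p$ and orthonormal eigenvectors $\mathbf u_1,\dots,\mathbf u_p$. By \eqref{eq:expand}, a greedy choice gives a linearly independent family of vectors $\mathbf S_t^H\mathbf u_r$ that has at least $\lambda r'$ members with $r\leq r'$, for every $r'\in[p]$.

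For the same index pairs $(t,r)$, the Gram determinants of all subfamilies stay bounded away from zero in a neighborhood of this eigenbasis. The unitary group is compact, so a single lower bound $c>0$ works for all eigenbases, with a suitable family for each.

Keep only the members with $\xi_r\geq1$, and let $\mathbf T$ have the corresponding columns $\sqrt{\xi_r}\,\mathbf S_t^H\mathbf u_r$. Then $\det\mathbf Y\geq\det(\mathbf I+\mathbf T\mathbf T^H)\geq\det(\mathbf T^H\mathbf T)$. Summation by parts gives $\log\det\mathbf Y\geq\log c+\lambda\sum_r\log^+\xi_r$, and so
\begin{equation}
f(\mathbf X)\geq\log c+(\lambda-\mu)\sum_r\log^+\xi_r+\mu\sum_r\log^+\frac1{\xi_r}.
\end{equation}
Thus, $f$ has compact sublevel sets and attains its minimum.

At a minimizer, the zero-gradient condition is $\sum_t\mathbf S_t\mathbf Y^{-1}\mathbf S_t^H=\mu\mathbf X^{-1}$. Replace each $\mathbf S_t$ by $\mathbf X^{1/2}\mathbf S_t\mathbf Y^{-1/2}$. The claim \eqref{eq:half} concerns all subspaces, so it is unaffected by this invertible change of coordinates. We may now assume that
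\begin{equation}\label{eq:balanced}
\sum_t\mathbf S_t\mathbf S_t^H=\mu\mathbf I,\qquad\sum_t\mathbf S_t^H\mathbf S_t\preceq\mathbf I.
\end{equation}

\textit{Step 2: Selection.} Let $\boldsymbol\Gamma_i=\mathbf F_i\mathbf F_i^H$ and $\boldsymbol\Gamma_i'=\mathbf F_i'\mathbf F_i'^H$. By \eqref{eq:balanced}, both lie between $\mathbf 0$ and $\mathbf I$. Draw independent uniform signs $\epsilon_i$, and select $\mathbf F_i$ if $\epsilon_i=1$ and $\mathbf F_i'$ otherwise. Then
\begin{equation}
\sum_i\mathbf E_i\mathbf E_i^H=\frac\mu2\mathbf I+\boldsymbol\Delta,\quad\boldsymbol\Delta=\frac12\sum_i\epsilon_i(\boldsymbol\Gamma_i-\boldsymbol\Gamma_i').
\end{equation}
Since $\tr(\boldsymbol\Gamma_i\boldsymbol\Gamma_i')\geq0$,
\begin{equation}
\mathbb E\{\|\boldsymbol\Delta\|_F^2\}\leq\frac14\sum_i\tr(\boldsymbol\Gamma_i+\boldsymbol\Gamma_i')=\frac{\mu p}4.
\end{equation}
Fix signs for which $\|\boldsymbol\Delta\|_F^2\leq\mu p/4$, and let $\boldsymbol\Pi$ be the orthogonal projection onto $\mathcal U$. The positive semidefinite matrix $\sum_i\mathbf E_i^H\boldsymbol\Pi\mathbf E_i$ has range $\sum_i\mathbf E_i^H\mathcal U$ and is at most $\mathbf I$. Its rank is therefore at least its trace, which is
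\begin{equation}
\frac{\mu u}2+\tr(\boldsymbol\Pi\boldsymbol\Delta)\geq\frac{\mu u}2-\sqrt u\,\|\boldsymbol\Delta\|_F.
\end{equation}
This proves \eqref{eq:half}.

\section{Proof of Theorem~\ref{th:linear}}\label{app:linear}

\textit{Step 1: Complexification.} Let $i=(m,b)$ index the AP--block pairs, and let $a_{i,k}$ and $\theta_{i,k}$ be the corresponding magnitude and phase. Let $\mathbf V_i\in\mathbb C^{N\times\nu}$ equal $\mathbf V_{m,b}$ in the rows of block $b$ and zero elsewhere. Define
\begin{equation}
\mathbf F_i=\begin{bmatrix}\mathbf V_i\\\mathbf 0\end{bmatrix},\qquad\mathbf F_i'=\begin{bmatrix}\mathbf 0\\\mathbf V_i^*\end{bmatrix},
\end{equation}
\begin{equation}
\mathbf A_k(\boldsymbol\zeta)=\sum_ia_{i,k}\left(\zeta_i\mathbf F_i+\zeta_i^{-1}\mathbf F_i'\right).
\end{equation}
For $\zeta_i=e^{j\theta_{i,k}}$, the vector $\mathbf A_k(\boldsymbol\zeta)\mathbf s$ stacks the noise-free signal of UE~$k$ and its conjugate. This matrix is row-equivalent to the real matrix that gives the real and imaginary parts of that signal. Its kernel in $\mathbb C^\nu$ is thus the complexification of the real kernel.

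Let $\pi_k:\mathbb C^\nu\to\mathbb C^{\nu_k}$ extract the symbols of UE~$k$. Decodability means that, for almost every $\boldsymbol\zeta$ with unit-modulus entries,
\begin{equation}\label{eq:decodable}
\ker\mathbf A_k(\boldsymbol\zeta)\subset\ker\pi_k.
\end{equation}

\textit{Step 2: Restriction to an expanding subspace.} Set $\lambda=2\sqrt K$. For a subspace $\mathcal N\subset\mathbb C^\nu$, let $\mathcal T(\mathcal N)=\sum_i(\mathbf F_i\mathcal N+\mathbf F_i'\mathcal N)$. Choose $\mathcal N$ to maximize $\dim\mathcal N-\lambda\dim\mathcal T(\mathcal N)$, and write $v=\dim\mathcal N$ and $p=\dim\mathcal T(\mathcal N)$. Comparison with the whole space $\mathbb C^\nu$ gives
\begin{equation}\label{eq:codim}
\nu-v\leq\lambda(2N-p).
\end{equation}
If $p=0$, then \eqref{eq:decodable} gives $v=0$, and \eqref{eq:codim} proves the theorem. Assume that $p\geq1$. From now on, we regard $\mathbf F_i$, $\mathbf F_i'$, and $\mathbf A_k$ as maps from $\mathcal N$ to $\mathcal T(\mathcal N)\cong\mathbb C^p$.

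For $\mathcal U\subset\mathbb C^p$ of dimension $u$, let $\mathcal N'$ be the orthogonal complement in $\mathcal N$ of $\sum_i(\mathbf F_i^H\mathcal U+\mathbf F_i'^H\mathcal U)$. Then $\mathcal T(\mathcal N')\subset\mathcal U^\perp$. Maximality gives
\begin{equation}
\dim\mathcal N'-\lambda(p-u)\leq v-\lambda p,
\end{equation}
which is \eqref{eq:expand}. Fix $0<\mu<\lambda$, and let $\{\mathbf E_i\}$ be the selection from Lemma~\ref{lem:select}.

\textit{Step 3: Removal of the magnitudes.} Fix $k$. Let $\mathcal N_k=\mathcal N\cap\ker\pi_k$ and $e_k=\dim\pi_k(\mathcal N)$. Let $r_k$ be the maximum rank of $\mathbf A_k(\boldsymbol\zeta)$ on $\mathcal N_k$, over all $\boldsymbol\zeta$ with nonzero complex entries.

A nonzero Laurent polynomial vanishes only on a null subset of the unit torus. Hence, the rank $r_k$ is attained for almost all physical phases. By \eqref{eq:decodable}, the rank on $\mathcal N$ then equals $r_k+e_k$, so
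\begin{equation}\label{eq:rk}
r_k+e_k\leq p.
\end{equation}

Take any $\boldsymbol\omega$ with nonzero entries, and let $t>0$. Set $\zeta_i=t\omega_i/a_{i,k}$ if $\mathbf F_i$ was selected, and $\zeta_i=a_{i,k}/(t\omega_i)$ if $\mathbf F_i'$ was selected. Then
\begin{equation}
\lim_{t\to\infty}t^{-1}\mathbf A_k(\boldsymbol\zeta)=\sum_i\omega_i\mathbf E_i=:\mathbf E(\boldsymbol\omega).
\end{equation}
Let $r$ be the maximum rank of $\mathbf E(\boldsymbol\omega)$ on $\mathcal N_k$ over all complex $\boldsymbol\omega$. Rank cannot increase in a limit, and the vectors with nonzero entries are dense. Thus, $r\leq r_k$.

\textit{Step 4: Dimension counting.} Let $\mathbf E_0$ be a restriction of $\mathbf E(\boldsymbol\omega)$ to $\mathcal N_k$ that has rank $r$. We use an observation of Flanders \cite{Flanders1962}: every $\mathbf E_i$ maps $\ker\mathbf E_0$ into the range of $\mathbf E_0$. To verify it, choose bases in which $\mathbf E_0=\mathrm{diag}(\mathbf I_r,\mathbf 0)$. All minors of order $r+1$ of $\mathbf E_0+t\mathbf E_i$ on $\mathcal N_k$ vanish. For the minors that border $\mathbf I_r$, the coefficients of $t$ are the entries of the lower right block of $\mathbf E_i$, so this block is zero.

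Let $\mathcal U\subset\mathbb C^p$ be the orthogonal complement of the range of $\mathbf E_0$. By \eqref{eq:rk}, its dimension satisfies $u=p-r\geq e_k$. The space $\sum_i\mathbf E_i^H\mathcal U$ is orthogonal to $\ker\mathbf E_0$, which has codimension $r+e_k\leq p$ in $\mathcal N$. Lemma~\ref{lem:select} now gives
\begin{equation}
\frac{\mu u-\sqrt{\mu up}}2\leq p.
\end{equation}
With $x=\mu u/p$, this reads $x-\sqrt x\leq2$, so $x\leq4$. Hence, $e_k\leq u\leq4p/\mu$ for every $k$.

The projections $\pi_k$ are jointly injective, so $v\leq\sum_ke_k\leq4Kp/\mu$. Letting $\mu\uparrow\lambda$ gives $v\leq4Kp/\lambda=\lambda p$. Adding \eqref{eq:codim} yields $\nu\leq2N\lambda$, that is, $\nu/(2N)\leq2\sqrt K$.

\end{document}
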